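\documentclass[reqno,11pt]{amsart}
\usepackage{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\hH}{\widehat H}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Sharp Spectral Gaps of the Almost Mathieu Operator via a Harnack Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ge, You and Zhou proved that, for Diophantine frequencies and $|\lambda|\neq1$, the spectral gap of the almost Mathieu operator with label $k$ has length $e^{-(|\ln|\lambda||+o(1))|k|}$. This paper gives a short proof of both bounds in their theorem. It uses no KAM iteration and no reducibility or localization theorem, and it does not assume that the gaps are open. The main tool is a Harnack inequality for subharmonic functions that are almost invariant under a Diophantine rotation. It bounds the Bloch waves at non-real energies by the reciprocal of the Lyapunov exponent.
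\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the almost Mathieu operator on $\ell^2(\Z)$,
\[
(H_{\lambda,\alpha,x}\varphi)_n=\varphi_{n+1}+\varphi_{n-1}+2\lambda\cos2\pi(x+n\alpha)\,\varphi_n ,
\]
with coupling $\lambda\in\R\setminus\{0\}$, irrational frequency $\alpha$ and phase $x\in\T=\R/\Z$. It describes an electron on the square lattice in a magnetic field, and the labels of its spectral gaps are the Hall conductances of that system.

\subsection{The exact decay rate of the spectral gaps}

The spectrum $\Sigma$ of $H_{\lambda,\alpha,x}$ does not depend on $x$. The integrated density of states
\[
N(E)=\int_\T\langle\mathbf 1_{(-\infty,E]}(H_{\lambda,\alpha,x})\delta_0,\delta_0\rangle\,dx
\]
is continuous, and $\Sigma$ is the support of $dN$. For $k\in\Z\setminus\{0\}$, with $\{\cdot\}$ the fractional part, put
\[
[E_k^-,E_k^+]=\{E\in\R:N(E)=\{k\alpha\}\},\qquad G_k(\lambda)=(E_k^-,E_k^+).
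\]
Thus $E_k^\pm\in\Sigma$, and $G_k(\lambda)$ is the (possibly empty) gap with label $k$. We write $\alpha\in\mathrm{DC}$ if there are $\kappa>0$ and $\tau\ge1$ with
\[
\|n\alpha\|_{\R/\Z}\ge\kappa|n|^{-\tau},\qquad n\in\Z\setminus\{0\}.
\]
We give a new proof of the following theorem, which is the main result on gaps in \cite{GYZ} and answers a question of Goldstein.

\begin{Theorem}[{\cite[Theorem 1.1]{GYZ}}]\label{main}
Let $\alpha\in\mathrm{DC}$ and $|\lambda|\neq0,1$. Then
\[
\lim_{|k|\to\infty}\frac{\ln|G_k(\lambda)|}{|k|}=-\big|\ln|\lambda|\big|.
\]
\end{Theorem}

\begin{Remark}
For the upper bound the proof also gives an explicit error term, see Proposition \ref{upper}. The theorems of \cite{GYZ} on localization, reducibility and growth of solutions are not considered here.
\end{Remark}

We briefly recall the earlier work. Upper bounds on gaps for small analytic potentials go back to Moser--P\"oschel \cite{MP}, Amor \cite{Am} and Damanik--Goldstein \cite{DG}. For the almost Mathieu operator, Leguil--You--Zhao--Zhou \cite{LYZZ} proved the upper bound in Theorem \ref{main}, and an exponential lower bound with a non-sharp rate.

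That all gaps are open was shown for Diophantine $\alpha$ by Puig \cite{Pu} at small coupling and by Avila--Jitomirskaya \cite{AJ} for $|\lambda|\ne1$. Avila--You--Zhou \cite{AYZ} extended the latter to all irrational $\alpha$. Recently Borgnia--Faust \cite{BF} found a short argument that includes $|\lambda|=1$. It rests on monotonicity in $\lambda$ and does not give the decay rate.

The only proof of the sharp lower bound that we know of is the one in \cite{GYZ}. It starts from Avila's almost reducibility theorem \cite{Av}, runs a KAM scheme that records the structure of the conjugacies, applies a quantitative Aubry duality, and ends with the Moser--P\"oschel type criterion of \cite{LYZZ}. None of these results is used below. Besides textbook facts, we quote only the Bourgain--Jitomirskaya formula for the Lyapunov exponent and Furman's uniform upper bound. Both are stated in Section \ref{pre}.

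\subsection{Difficulty and ideas of the proof}

Let $0<\lambda<1$ and $h=-\ln\lambda$. The difficulty is to control the almost Mathieu cocycle on the strip $2\pi|\Im z|<h$, uniformly in the energy. Instead of constructing conjugacies at gap edges, we work at non-real energies $E$. There the cocycle is diagonalized by two holomorphic Bloch waves $u,s$ for soft reasons, and only their size is in question.

\subsubsection{A Harnack inequality in place of KAM}
The starting point is taken from Avila \cite[Sections 2 and 4]{Av}. He observed that on every horizontal line the angle between the unstable and stable directions is somewhere at least a constant times the Lyapunov exponent $L$. He then spread this bound, up to a loss, by a Brownian motion argument, which needs a separate a priori estimate coming from his global theory. Two further ideas of that paper are used here: to complement this bound by a second one on the real line, and to use the diagonalization of a complex perturbation as an approximate diagonalization.

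The new ingredient is Lemma \ref{harnack}. It needs no a priori estimate, loses only a constant, and is proved by one integration by parts, in the manner of the universal bounds of Keller and Osserman \cite{Ke,Os}. It gives $\|u\|\,\|s\|\le C/L$ on smaller strips. In the gap with label $k$, Jensen's formula forces $\|u\|\,\|s\|$ to grow like $e^{2\pi|k\Im z|}$, and the upper bound follows.

\subsubsection{Two approximate eigenvectors}
The lower bound is a quantitative form of Puig's Wronskian argument \cite{Pu}, as in \cite{AYZ,GYZ}. The dual operator cannot have two independent approximate eigenvectors that live on an interval of length about $|k|$ and have errors much smaller than $e^{-h|k|}$. We obtain such vectors as Fourier coefficients of Bloch waves. One comparison with the Bloch waves at a polynomially close energy shows that they live near the sites $0$ and $k$. The two edges of the gap provide two vectors with error about $|G_k|$, which replaces the Moser--P\"oschel argument. A closed or extremely short gap is excluded by a reflection symmetry.

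\section{Preliminaries}\label{pre}

From now on $\alpha\in\mathrm{DC}$ and $0<\lambda<1$; the other couplings are reduced to this case in Section \ref{dual}. We put
\[
h=-\ln\lambda,\qquad b=\frac h{2\pi},\qquad S_r=\{z\in\C:|\Im z|<r\},
\]
and write $H_x=H_{\lambda,\alpha,x}$ and $G_k=G_k(\lambda)$. Note that $\Sigma\subset[-4,4]$. All functions on strips are $1$-periodic, and $\|\cdot\|_2$ is the norm of $L^2(\T)$. The letters $C,c$ denote positive constants that depend only on $\lambda,\alpha,\kappa,\tau$ and on any parameters shown as subscripts.

\subsection{The almost Mathieu cocycle}

Let $L(E)\ge0$ be the Lyapunov exponent, over the rotation by $\alpha$, of
\[
A_E(z)=\begin{pmatrix}E-2\lambda\cos2\pi z&-1\\1&0\end{pmatrix}.
\]
For $\Im E>0$ define, with the principal branch,
\[
\gamma(E)=\int\ln(E-E')\,dN(E').
\]
The Thouless formula \cite{AS,CS} says that $L(E)=\int\ln|E-E'|\,dN(E')$ for all $E\in\C$. Hence $\Re\gamma=L>0$ in the upper half plane, and for real $E$
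\begin{equation}\label{bv}
\gamma(E):=\lim_{\eta\downarrow0}\gamma(E+i\eta)=L(E)+i\pi(1-N(E)).
\end{equation}

We use the following standard facts of Weyl theory, valid for every coupling (see \cite{JM,Si}). For $\Im E>0$ the equation $H_x\varphi=E\varphi$ has nonzero solutions $\varphi^\pm$, unique up to scalars, that are square summable at $\pm\infty$. They have no zeros, the ratios $m_\pm(x)=\varphi^\pm_0/\varphi^\pm_{-1}$ are continuous in $x$, and
\begin{equation}\label{weyl}
\Im m_->0,\qquad\int_\T\ln m_-\,dx=\gamma(E),\qquad\int_\T\ln|m_+|\,dx=-L(E).
\end{equation}
The kernel $g_x$ of $(H_x-E)^{-1}$ is symmetric, and
\begin{equation}\label{green}
g_x(n,n')=\frac{\varphi^-_n\varphi^+_{n'}}{\varphi^-_{-1}\varphi^+_0-\varphi^-_0\varphi^+_{-1}},\qquad n\le n'.
\end{equation}

\begin{Theorem}[{\cite[Corollary 2]{BJ}}]\label{BJ}
If $\alpha$ is irrational and $0<\lambda<1$, then $L(E)=0$ for all $E\in\Sigma$.
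\end{Theorem}

\subsection{Aubry duality}\label{dual}

The dual operator is $\hH_\theta=\lambda H_{1/\lambda,\alpha,\theta}$, that is,
\[
(\hH_\theta a)_n=\lambda(a_{n+1}+a_{n-1})+2\cos2\pi(\theta+n\alpha)\,a_n .
\]
It has the same spectrum and the same integrated density of states as $H_x$ \cite{AS}. Hence $|G_k(1/\lambda)|=\lambda^{-1}|G_k(\lambda)|$. Since also $H_{-\lambda,\alpha,x}=H_{\lambda,\alpha,x+1/2}$, it suffices to prove Theorem \ref{main} for $0<\lambda<1$.

By the Thouless formula, the Lyapunov exponent of the equation $\hH_\theta a=Ea$ is $L(E)+h$. Let $\widehat A_{E,n}(\theta)$ be its $n$-step transfer matrix. For every $\e>0$,
\begin{equation}\label{furman}
\|\widehat A_{E,n}(\theta)\|\le C_\e e^{(h+\e)|n|},\qquad E\in\Sigma,\ \theta\in\T,\ n\in\Z.
\end{equation}
Indeed, Furman's theorem \cite{Fu} states that for a continuous cocycle over a uniquely ergodic map, the Lyapunov exponent is the limit of $\frac1n$ times the logarithm of the supremum norm of the $n$-th iterate. By Theorem \ref{BJ}, each $E\in\Sigma$ therefore admits an $n$ with $\sup_\theta\|\widehat A_{E,n}(\theta)\|<e^{(h+\e)n}$. This is an open condition on $E$, so compactness of $\Sigma$ and submultiplicativity give \eqref{furman}.

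\section{A Harnack inequality over a Diophantine rotation}

The mechanism of the next lemma is simple. An almost invariant function that is both small and large on a line must oscillate rapidly along it, whereas the gradient of a nonnegative subharmonic function is controlled by its size.

\begin{Lemma}\label{harnack}
Let $0<r\le b$ and $M\ge1$. Let $w$ be a smooth subharmonic function on $S_r$ such that
\[
|w(z+\alpha)-w(z)|\le M\quad(z\in S_r),\qquad\min_{x\in\T}w(x+iy)\le0\quad(|y|<r).
\]
Then $w(z)\le C_M(r-|\Im z|)^{-\tau}$ on $S_r$.
\end{Lemma}

\begin{proof}
In this proof constants may depend on $M$. Let $w_+=\max\{w,0\}$ and $T(y)=\max_xw_+(x+iy)$. By the three lines theorem, $T$ is convex.

\smallskip\noindent\textbf{Step 1: Oscillation along a line.}
The points $j\alpha$, $0\le j\le n$, meet every arc of length $Cn^{-1/\tau}$. Indeed, Dirichlet's theorem gives coprime $p,q$ with $1\le q\le n$ and $|q\alpha-p|<1/n$. Then $q\ge(\kappa n)^{1/\tau}$, and $|j\alpha-jp/q|<1/q$ for $0\le j<q$.

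Fix $y$, suppose that $T=T(y)$ is large, and take $n=\lfloor T/3M\rfloor$. On the line $\Im z=y$, we have $w\le T/3$ during the first $n$ steps of the orbit of a minimum point, and $w\ge2T/3$ during the first $n$ steps of the orbit of a maximum point. So $w_+$ varies by at least $T/3$ on every arc of length $CT^{-1/\tau}$, and $\int_\T|\partial_xw_+|\,dx\ge cT^{1+1/\tau}$. By the Cauchy--Schwarz inequality, whether or not $T$ is large,
\begin{equation}\label{osc}
T(y)^{2+2/\tau}\le C+C\int_\T|\partial_xw_+(x+iy)|^2\,dx.
\end{equation}

\smallskip\noindent\textbf{Step 2: Integration by parts.}
Fix $y_0$ and put $d=r-|y_0|$ and $\zeta(y)=(1-2|y-y_0|/d)_+$. Multiply $\Delta w\ge0$ by $\zeta^{2\tau+2}w_+$ and integrate by parts. This gives Caccioppoli's inequality
\[
\iint\zeta^{2\tau+2}|\nabla w_+|^2\,dx\,dy\le4\iint|(\zeta^{\tau+1})'|^2w_+^2\,dx\,dy\le Cd^{-2}\int\zeta^{2\tau}T^2\,dy.
\]
Let $F=\zeta^\tau T$, which is supported in an interval of length $d$. By \eqref{osc} and Young's inequality,
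\[
\int F^{2+2/\tau}dy\le Cd+Cd^{-2}\int F^2dy\le Cd\cdot d^{-2\tau-2}+\frac12\int F^{2+2/\tau}dy.
\]
By H\"older's inequality, the mean of $F$ over that interval is then at most $Cd^{-\tau}$. Since $\zeta\ge\frac12$ on $[y_0-\frac d4,y_0+\frac d4]$, the mean of $T$ over this smaller interval is at most $Cd^{-\tau}$ as well. By convexity, so is $T(y_0)$.
\end{proof}

\section{Quantitative Bloch waves}

\subsection{Construction at non-real energies}

\begin{Lemma}\label{bloch}
Let $\Im E>0$, $\mu=e^{\gamma(E)}$ and $L=L(E)$. There is a holomorphic function $\psi$ on $S_b$ such that the vectors
\[
u(z)=\begin{pmatrix}\psi(z)\\\mu^{-1}\psi(z-\alpha)\end{pmatrix},\qquad
s(z)=\begin{pmatrix}\psi(-z)\\\mu\psi(\alpha-z)\end{pmatrix}
\]
satisfy
\begin{equation}\label{inv}
A_E(z)u(z)=\mu u(z+\alpha),\qquad A_E(z)s(z)=\mu^{-1}s(z+\alpha),\qquad\det(u,s)=1.
\end{equation}
The convex function $J(y)=\int_\T\ln\|u(x+iy)\|\,dx$ satisfies, for $|y|<b$,
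\begin{equation}\label{J}
J(y)\ge-1-\frac L2,\qquad J(y)+J(-y)+L=\int_\T\ln(\|u\|\,\|s\|)(x+iy)\,dx.
\end{equation}
For real $x$,
\begin{equation}\label{us}
\begin{pmatrix}u_1s_1&u_1s_2\\u_2s_1&u_2s_2\end{pmatrix}(x)=
\begin{pmatrix}-g_x(0,0)&1-g_x(-1,0)\\-g_x(-1,0)&-g_{x-\alpha}(0,0)\end{pmatrix}.
\end{equation}
\end{Lemma}

\begin{proof}
\textbf{Step 1: Continuation of $m_-$.}
Let $\hat g_\theta$ be the kernel of $(\hH_\theta-E)^{-1}$. By \eqref{weyl} and \eqref{green} for the dual operator, $|\hat g_\theta(n,0)/\hat g_\theta(0,0)|$ is a product of $|n|$ consecutive values, along the rotation, of a positive continuous function whose logarithm has mean $-L-h<-h$. Unique ergodicity gives $\sup_\theta|\hat g_\theta(n,0)|\le C_Ee^{-h|n|}$. We claim that
\begin{equation}\label{gg}
g_x(j,0)=\sum_{n\in\Z}e^{2\pi in(x+j\alpha)}\int_\T\hat g_\theta(n,0)e^{2\pi ij\theta}\,d\theta .
\end{equation}
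Indeed, the sequences $e_n(j)=e^{2\pi i(j\theta+n(x+j\alpha))}$ satisfy
\[
H_xe_n=\lambda(e_{n+1}+e_{n-1})+2\cos2\pi(\theta+n\alpha)\,e_n.
\]
So $H_x-E$ maps the right side of \eqref{gg} to $\int_\T e^{2\pi ij\theta}d\theta=\delta_0(j)$. The right side is also square summable in $j$, by Bessel's inequality for each $n$. This proves \eqref{gg}.

Thus $x\mapsto g_x(j,0)$ extends holomorphically to $S_b$, and $m_-(x)=g_x(0,0)/g_x(-1,0)$ extends meromorphically.

\smallskip\noindent\textbf{Step 2: The Bloch wave.}
By the Weierstrass theorem on the annulus $S_b/\Z$, we can write $m_-=p/q$ with $p,q$ holomorphic and without common zeros. The function $q$ has no real zeros. After multiplying $p$ and $q$ by a power of $e^{2\pi iz}$, we may assume that $q$ has winding number zero on $\T$.

The direction of $U=(p,q)^T$ is invariant on $\T$, hence on $S_b$. So $A_E(z)U(z)=\sigma(z)U(z+\alpha)$, where $\sigma$ is holomorphic and has no zeros. The second row gives $\sigma(x)=m_-(x)q(x)/q(x+\alpha)$ on $\T$. By \eqref{weyl}, $\sigma$ has a periodic holomorphic logarithm with mean $\gamma(E)$. As $\alpha\in\mathrm{DC}$, Fourier series give a holomorphic solution $\chi$ on $S_b$ of
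\[
\chi(z+\alpha)-\chi(z)=\ln\sigma(z)-\gamma(E).
\]
Then $u=e^\chi U$ satisfies the first identity in \eqref{inv}. With $\psi=u_1$, that identity says that $u$ has the stated form and that
\begin{equation}\label{psi}
\mu\psi(z+\alpha)+\mu^{-1}\psi(z-\alpha)+2\lambda\cos(2\pi z)\psi(z)=E\psi(z).
\end{equation}
Replacing $z$ by $-z$ gives the second identity in \eqref{inv}.

It follows that $\det(u,s)$ is invariant under the rotation, hence constant. Since $|\mu|>1$, the Weyl solutions are $\varphi_n^-=\mu^n\psi(x+n\alpha)$ and $\varphi_n^+=\mu^{-n}\psi(-x-n\alpha)$. They are independent because $E$ is not real, so $\det(u,s)\ne0$. We multiply $\psi$ by a constant to make $\det(u,s)=1$. Now \eqref{us} follows from \eqref{green}.

\smallskip\noindent\textbf{Step 3: Jensen's formula.}
The identity in \eqref{J} holds because $\|s(z)\|=|\mu|\,\|u(\alpha-z)\|$. Since $\|u\|\,\|s\|\ge1$, it gives $J(0)\ge-L/2$.

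Let $f=u_1+iu_2=u_2(m_-+i)$. Everywhere $|f|\le\sqrt2\|u\|$. On $\T$, since $\Im m_->0$, we have $|f|\ge\|u\|$ and $f$ has winding number zero. So the convex function $y\mapsto\int_\T\ln|f(x+iy)|\,dx$ is constant near $0$, and is therefore minimal at $0$. Hence $J(y)+\ln\sqrt2\ge J(0)$.
\end{proof}

For each $E$ we fix such a $\psi$. Let $a(E)=\hat\psi/\|\psi\|_2$ be its normalized sequence of Fourier coefficients, a unit vector in $\ell^2(\Z)$. By \eqref{psi}, $a=a(E)$ solves
\begin{equation}\label{aeq}
\lambda(a_{n+1}+a_{n-1})+2\cosh(\gamma(E)+2\pi in\alpha)\,a_n=Ea_n .
\end{equation}
For $|E|\le10$ the exponent $L(E)$ is bounded, so
\begin{equation}\label{approx}
\|(\hH_\theta-E)a(E)\|\le C|\gamma(E)-2\pi i\theta|,\qquad\theta\in\R.
\end{equation}
Take $2\pi\theta=\Im\gamma(E)$. Since $\hH_\theta$ is self-adjoint with spectrum $\Sigma$, we obtain
\begin{equation}\label{CT}
\dist(E,\Sigma)\le CL(E),\qquad|E|\le10.
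\end{equation}
By \eqref{bv} this also holds for real $E$.

\subsection{Estimates in the strip}

\begin{Proposition}\label{bound}
Let $\Im E>0$, $|E|\le10$ and $L=L(E)$. Then
\begin{align}
\ln\big(\|u(z)\|\,\|s(z)\|\big)&\le\ln\frac1L+C(b-|\Im z|)^{-\tau},&&z\in S_b,\label{b1}\\
\|u(z)\|+\|s(z)\|&\le\frac{C_r}L,&&|\Im z|\le r<b.\label{b2}
\end{align}
\end{Proposition}

\begin{proof}
The matrices $A_E^{\pm1}$ are uniformly bounded on $S_b$. By \eqref{inv}, the smooth subharmonic functions $\ln\|u\|$ and $\ln\|s\|$ therefore change by at most $C$ under $z\mapsto z+\alpha$.

Any unit vectors $v,v'\in\C^2$ satisfy $\|v-e^{i\phi}v'\|\le\sqrt2|\det(v,v')|$ for a suitable real $\phi$. Hence
\[
\ln\|A_E(z)v\|-\ln\|A_E(z)v'\|\le C|\det(v,v')|.
\]
Apply this to $v=u/\|u\|$ and $v'=s/\|s\|$, and integrate over a horizontal line. By \eqref{inv} we get
\[
2L\le C\int_\T\frac{dx}{\|u(x+iy)\|\,\|s(x+iy)\|}.
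\]
So every horizontal line contains a point where $\|u\|\,\|s\|\le C/L$. Lemma \ref{harnack}, applied to $w=\ln(L\|u\|\,\|s\|/C)$, gives \eqref{b1}.

Let $r'=(r+b)/2$. By \eqref{b1} and \eqref{J}, $J(y)\le\ln(C_r/L)$ for $|y|<r'$. A minimum is at most a mean, so Lemma \ref{harnack} applies on $S_{r'}$ to $w=\ln(L\|u\|/C_r)$. This bounds $u$, and $\|s(z)\|=|\mu|\,\|u(\alpha-z)\|$ bounds $s$.
\end{proof}

The first consequence is a known H\"older estimate (compare \cite{Am,AJ}).

\begin{Corollary}\label{holder}
For $\Im E>0$ we have $|\gamma'(E)|\le C(\Im E)^{-1/2}$. Consequently
\[
|\gamma(E)-\gamma(E')|\le C|E-E'|^{1/2}\qquad\text{whenever }\Im E,\Im E'\ge0.
\]
\end{Corollary}

\begin{proof}
We have $\gamma'(E)=\int(E-E')^{-1}dN(E')=-\int_\T g_x(0,0)\,dx$, so the first bound is trivial for $|E|>10$. For $|E|\le10$, \eqref{us} and \eqref{b1} give $|\gamma'|\le C/L$. Since $\gamma$ maps the upper half plane into the right half plane, the Schwarz--Pick lemma gives $|\gamma'|\le L/\Im E$. Multiply the two inequalities. For the second bound, integrate $\gamma'$ along the polygon with vertices $E$, $E+id$, $E'+id$, $E'$, where $d=|E-E'|$.
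\end{proof}

On the real line we need a bound better than $(\Im E)^{-1/2}$.

\begin{Corollary}\label{real}
If $\eta=\Im E>0$ and $|E|\le10$, then $\|u(x)\|+\|s(x)\|\le C\eta^{-7/16}$ for all real $x$.
\end{Corollary}

\begin{proof}
By the spectral theorem and Corollary \ref{holder},
\[
\int_\T\sum_j|g_x(j,0)|^2dx=\int\frac{dN(E')}{|E-E'|^2}=\frac{|\Im\gamma'(E)|}\eta\le C\eta^{-3/2}.
\]
So \eqref{us} gives $\int_\T\|u\|^2\|s\|^2dx\le C\eta^{-3/2}$. By \eqref{J} and concavity of the logarithm, $J(0)\le\frac38\ln\frac1\eta+C$. By \eqref{b2} and \eqref{CT}, $J(\pm b/2)\le\ln\frac1\eta+C$. Since $J$ is convex and $\frac9{10}\cdot\frac38+\frac1{10}=\frac7{16}$,
\[
J(y)\le\tfrac7{16}\ln\tfrac1\eta+C,\qquad|y|<b/20.
\]
Now apply Lemma \ref{harnack} on $S_{b/20}$ to $\ln\|u\|-\frac7{16}\ln\frac1\eta-C$.
\end{proof}

\section{Quantitative Aubry duality}

For $k\ne0$ define
\[
\theta_k=\frac{1-\{k\alpha\}}2,\qquad\gamma_k=2\pi i\theta_k.
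\]
Then $2\theta_k+k\alpha\in\Z$, and $\gamma(E_k^\pm)=\gamma_k$ by \eqref{bv} and Theorem \ref{BJ}. Let $I_k$ be the set of integers within distance $\sqrt{|k|}$ of the segment with endpoints $0$ and $k$. The reflection $(Ra)_n=a_{k-n}$ commutes with $\hH_{\theta_k}$ and preserves $I_k$.

\subsection{Concentration of the Fourier coefficients}

\begin{Proposition}\label{conc}
The following holds for all sufficiently large $|k|$. If
\[
\Im E>0,\qquad|\gamma(E)-\gamma_k|\le\lambda^{|k|},\qquad L(E)\ge\lambda^{13|k|},
\]
then $|E|\le7$ and $\|a(E)\|_{\ell^2(\Z\setminus I_k)}\le\frac14$.
\end{Proposition}

\begin{proof}
The Thouless formula gives $\ln\dist(E,\Sigma)\le L(E)\le1$, so $|E|\le7$. Put $\eta=|k|^{-16\tau}$ and $\tilde E=E+i\eta$. Mark with a tilde the objects of Lemma \ref{bloch} at $\tilde E$, and let $B=(\tilde u,\tilde s)$. Then $\det B=1$, and by Corollary \ref{real}, \eqref{b2} and \eqref{CT},
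\begin{equation}\label{B}
\|B^{\pm1}\|\le C|k|^{7\tau}\ \text{ on }\R,\qquad\|B^{\pm1}\|\le C|k|^{16\tau}\ \text{ for }|\Im z|\le b/2.
\end{equation}
By Corollary \ref{holder}, both $\mu$ and $\tilde\mu$ equal $e^{\gamma_k}+O(|k|^{-8\tau})$.

Let $\phi=B^{-1}u$. Since $A_Eu=A_{\tilde E}u-i\eta(\psi,0)^T$, it follows from \eqref{inv} and \eqref{B} that
\[
\mu\phi(x+\alpha)=\diag(\tilde\mu,\tilde\mu^{-1})\phi(x)+\rho(x),\qquad\|\rho\|_2\le C|k|^{-9\tau}\|\psi\|_2 .
\]
In Fourier coefficients this reads
\[
(\mu e^{2\pi in\alpha}-\tilde\mu)\hat\phi_1(n)=\hat\rho_1(n),\qquad(\mu e^{2\pi in\alpha}-\tilde\mu^{-1})\hat\phi_2(n)=\hat\rho_2(n).
\]
As $e^{2\gamma_k}=e^{-2\pi ik\alpha}$, the two divisors have moduli $|e^{2\pi in\alpha}-1|$ and $|e^{2\pi i(n-k)\alpha}-1|$, up to $O(|k|^{-8\tau})$. For $|n|\le30|k|$ they are therefore at least $c|k|^{-\tau}$, except for $n=0$ in the first equation and $n=k$ in the second.

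The modes with $|n|>30|k|$ are negligible. Indeed, \eqref{b2} and \eqref{B} give $\|\phi\|\le C|k|^{16\tau}\lambda^{-13|k|}$ for $|\Im z|\le b/2$, so
\[
\|\hat\phi(n)\|\le C|k|^{16\tau}\lambda^{|n|/2-13|k|}.
\]
These modes thus have total norm at most $C|k|^{16\tau}\lambda^{2|k|}$, while $C\|\psi\|_2^2\ge\int_\T\|u\|\,\|s\|\,dx\ge1$.

Put $c_1=\hat\phi_1(0)$ and $c_2=\hat\phi_2(k)$. We have shown that
\[
\big\|\phi-(c_1,c_2e^{2\pi ikx})^T\big\|_2\le C|k|^{-8\tau}\|\psi\|_2,
\]
and \eqref{B} gives $|c_1|,|c_2|\le\|\phi\|_2\le C|k|^{7\tau}\|\psi\|_2$. Multiply by $B$ and take the first component:
\[
\big\|\psi(x)-c_1\tilde\psi(x)-c_2e^{2\pi ikx}\tilde\psi(-x)\big\|_2\le C|k|^{-\tau}\|\psi\|_2.
\]
By \eqref{B}, the $n$-th Fourier coefficient of $\tilde\psi$ is at most $C|k|^{16\tau}\lambda^{|n|/2}$ in modulus. Outside $I_k$ both $|n|$ and $|k-n|$ exceed $\sqrt{|k|}$. Hence
\[
\|a(E)\|_{\ell^2(\Z\setminus I_k)}\le C|k|^{-\tau}+C|k|^{23\tau}\lambda^{\sqrt{|k|}/2},
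\]
which tends to zero as $|k|\to\infty$.
\end{proof}

\subsection{The Wronskian argument}

\begin{Lemma}\label{wronski}
For every $\e>0$ the following holds for all sufficiently large $|k|$. Let $E_0\in\Sigma$, and let $a,a'\in\ell^2(\Z)$ be unit vectors with $|\langle a,a'\rangle|\le\frac12$, each of norm at most $\frac14$ outside $I_k$. Then
\[
\delta:=\max\big\{\|(\hH_{\theta_k}-E_0)a\|,\ \|(\hH_{\theta_k}-E_0)a'\|\big\}\ge e^{-(h+\e)|k|}.
\]
\end{Lemma}

\begin{proof}
Let $\xi=(\hH_{\theta_k}-E_0)a$, $\xi'=(\hH_{\theta_k}-E_0)a'$ and $W_n=a_na'_{n+1}-a_{n+1}a'_n$. Then
\[
\lambda(W_n-W_{n-1})=a_n\xi'_n-a'_n\xi_n,
\]
and $W_n\to0$ as $|n|\to\infty$. Summing gives $|W_n|\le2\delta/\lambda$ for all $n$.

Let $\ell=\#I_k=(1+o(1))|k|$. Choose $j\in I_k$ with $|a_j|^2\ge\frac{15}{16\ell}$, and put $v=a_ja'-a'_ja$. Then $v_j=0$, $v_{j+1}=W_j$ and $\|(\hH_{\theta_k}-E_0)v\|\le2\delta$. Variation of constants, starting from $j$, and \eqref{furman} give
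\[
|v_n|\le C_\e\,\delta\,\ell\,e^{(h+\e/2)\ell},\qquad n\in I_k.
\]
On the other hand, the restrictions of $a$ and $a'$ to $I_k$ have a Gram matrix with diagonal entries at least $\frac{15}{16}$ and off-diagonal entries of modulus at most $\frac9{16}$. Therefore $\|v\|_{\ell^2(I_k)}^2\ge\frac38|a_j|^2\ge\frac1{3\ell}$. Comparing the two bounds gives $\delta\ge c_\e\ell^{-2}e^{-(h+\e/2)\ell}$, which proves the lemma.
\end{proof}

\section{Sharp estimates on the spectral gaps}

\subsection{The upper bound}

\begin{Proposition}\label{upper}
For all $k\ne0$ we have $|G_k|\le\exp\big(-h|k|+C|k|^{\tau/(\tau+1)}\big)$.
\end{Proposition}

\begin{proof}
We may assume that $G_k$ is not empty. Let $E$ be its midpoint. By \eqref{CT}, $L=L(E)\ge c|G_k|>0$. By \eqref{b2} and Montel's theorem, the functions $\psi$ at the energies $E+i\eta$ converge locally uniformly on $S_b$ along a sequence $\eta\downarrow0$. The limit satisfies \eqref{inv}, \eqref{J} and \eqref{b1} at the energy $E$, with $\mu=e^{L+\gamma_k}$.

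Since $E$ is real, $u^*(z)=\overline{u(\bar z)}$ satisfies $A_E(z)u^*(z)=\bar\mu u^*(z+\alpha)$. Write $u^*=\xi_1u+\xi_2s$ with holomorphic $\xi_1,\xi_2$. Then
\[
\xi_1(z+\alpha)=\frac\mu{\bar\mu}\,\xi_1(z)=e^{-2\pi ik\alpha}\xi_1(z),\qquad\xi_2(z+\alpha)=e^{-2L}\xi_2(z).
\]
So $\xi_2=0$, and $\xi_1$ is a constant multiple of $e^{-2\pi ikz}$. The constant has modulus one because $\|u^*\|=\|u\|$ on $\R$. Hence $J(-y)-J(y)=2\pi ky$.

For $0\le y<b$, \eqref{J} and \eqref{b1} now give
\[
2\pi|k|y=J(y)+J(-y)-2\min\{J(y),J(-y)\}\le\ln\frac1L+C(b-y)^{-\tau}.
\]
Choose $b-y=b|k|^{-1/(\tau+1)}$, and use $2\pi b=h$ and $|G_k|\le CL$.
\end{proof}

\subsection{The lower bound}

\begin{Proposition}\label{lower}
Let $0<\e<h$. Then $|G_k|\ge\frac12e^{-(h+\e)|k|}$ for all sufficiently large $|k|$.
\end{Proposition}

\begin{proof}
\textbf{Step 1: The gap is longer than $\lambda^{5|k|}$.}
Suppose that $|G_k|\le\lambda^{5|k|}$, and put $t=\lambda^{2|k|}$. Since $L(E_k^\pm)=0$, Corollary \ref{holder} gives $L\le C\lambda^{5|k|/2}<t$ on $[E_k^-,E_k^+]$.

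We first find an energy with
\begin{equation}\label{level}
\Im E>0,\qquad\gamma(E)=\gamma_k+t.
\end{equation}
For $\eta>0$, the function $x\mapsto\Im\gamma(x+i\eta)=\int\arg(x+i\eta-E')\,dN(E')$ has negative derivative and decreases from $\pi$ to $0$. So it takes the value $2\pi\theta_k\in(0,\pi)$ at a unique point $x(\eta)$, which is continuous in $\eta$ and bounded for $\eta\le1$. By Corollary \ref{holder} and \eqref{bv}, all limit points of $x(\eta)$ as $\eta\downarrow0$ lie in $[E_k^-,E_k^+]$. Thus $L(x(\eta)+i\eta)$ is less than $t$ for small $\eta$. It is at least $\ln\eta$ for all $\eta$, so the intermediate value theorem gives \eqref{level}.

Let $a=a(E)$. Equation \eqref{aeq} reads $Ka=Ea$, where $K$ is the operator with hopping $\lambda$ and potential
\[
V_n=2\cosh\big(t+2\pi i(\theta_k+n\alpha)\big).
\]
Since $V_{k-n}=\overline{V_n}$, we have $RK=K^*R$, so both $R$ and $RK$ are self-adjoint. Hence both $\langle Ra,a\rangle$ and $\langle RKa,a\rangle=E\langle Ra,a\rangle$ are real. As $E$ is not real, $\langle Ra,a\rangle=0$.

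By Proposition \ref{conc}, $a$ and $Ra$ have norm at most $\frac14$ outside $I_k$. By \eqref{CT} there is $E_0\in\Sigma$ with $|E-E_0|\le Ct$. Since $R$ commutes with $\hH_{\theta_k}$, \eqref{approx} gives
\[
\|(\hH_{\theta_k}-E_0)Ra\|=\|(\hH_{\theta_k}-E_0)a\|\le Ct=Ce^{-2h|k|}.
\]
For large $|k|$ this contradicts Lemma \ref{wronski}.

\smallskip\noindent\textbf{Step 2: The sharp bound.}
Consider the two energies $E_k^\pm+i\lambda^{12|k|}$. At both of them, Corollary \ref{holder} gives $|\gamma-\gamma_k|\le C\lambda^{6|k|}$, and \eqref{CT} gives $L\ge c\lambda^{12|k|}$. So Proposition \ref{conc} applies to the vectors $a^\pm=a(E_k^\pm+i\lambda^{12|k|})$. By \eqref{approx},
\[
\|(\hH_{\theta_k}-E_k^\pm)a^\pm\|\le C\lambda^{6|k|}.
\]
Since $\hH_{\theta_k}$ is self-adjoint, $|G_k|\,|\langle a^+,a^-\rangle|\le C\lambda^{6|k|}$. By Step 1, $|\langle a^+,a^-\rangle|\le C\lambda^{|k|}\le\frac12$. Now Lemma \ref{wronski} with $E_0=E_k^+$, and Step 1 once more, give
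\[
e^{-(h+\e)|k|}\le|G_k|+C\lambda^{6|k|}\le2|G_k|.\qedhere
\]
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main}.}
By Section \ref{dual} we may assume $0<\lambda<1$. Propositions \ref{upper} and \ref{lower} show that $|k|^{-1}\ln|G_k|\to-h=-|\ln\lambda|$ as $|k|\to\infty$. \qed

\begin{thebibliography}{99}

\bibitem{Am}
Amor, S.H.: H\"older continuity of the rotation number for quasi-periodic co-cycles in $\mathrm{SL}(2,\R)$. Comm. Math. Phys. \textbf{287}, 565--588 (2009)

\bibitem{Av}
Avila, A.: KAM, Lyapunov exponents, and the spectral dichotomy for typical one-frequency Schr\"odinger operators. arXiv:2307.11071 (2023)

\bibitem{AJ}
Avila, A., Jitomirskaya, S.: Almost localization and almost reducibility. J. Eur. Math. Soc. \textbf{12}, 93--131 (2010)

\bibitem{AYZ}
Avila, A., You, J., Zhou, Q.: Dry Ten Martini Problem in the non-critical case. arXiv:2306.16254 (2023)

\bibitem{AS}
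Avron, J., Simon, B.: Almost periodic Schr\"odinger operators. II. The integrated density of states. Duke Math. J. \textbf{50}, 369--391 (1983)

\bibitem{BF}
Borgnia, D.S., Faust, M.: The Dry Ten Martini Problem at criticality. arXiv:2112.06869v3 (2026)

\bibitem{BJ}
Bourgain, J., Jitomirskaya, S.: Continuity of the Lyapunov exponent for quasiperiodic operators with analytic potential. J. Stat. Phys. \textbf{108}, 1203--1218 (2002)

\bibitem{CS}
Craig, W., Simon, B.: Subharmonicity of the Lyaponov index. Duke Math. J. \textbf{50}, 551--560 (1983)

\bibitem{DG}
Damanik, D., Goldstein, M.: On the inverse spectral problem for the quasi-periodic Schr\"odinger equation. Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{119}, 217--401 (2014)

\bibitem{Fu}
Furman, A.: On the multiplicative ergodic theorem for uniquely ergodic systems. Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{33}, 797--815 (1997)

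\bibitem{GYZ}
Ge, L., You, J., Zhou, Q.: Sharp spectral gaps, arithmetic localization, and reducibility via resonance analysis. arXiv:2407.05490 (2024)

\bibitem{JM}
Johnson, R., Moser, J.: The rotation number for almost periodic potentials. Comm. Math. Phys. \textbf{84}, 403--438 (1982)

\bibitem{Ke}
Keller, J.B.: On solutions of $\Delta u=f(u)$. Comm. Pure Appl. Math. \textbf{10}, 503--510 (1957)

\bibitem{LYZZ}
Leguil, M., You, J., Zhao, Z., Zhou, Q.: Asymptotics of spectral gaps of quasi-periodic Schr\"odinger operators. arXiv:1712.04700 (2017)

\bibitem{MP}
Moser, J., P\"oschel, J.: An extension of a result by Dinaburg and Sinai on quasi-periodic potentials. Comment. Math. Helv. \textbf{59}, 39--85 (1984)

\bibitem{Os}
Osserman, R.: On the inequality $\Delta u\ge f(u)$. Pacific J. Math. \textbf{7}, 1641--1647 (1957)

\bibitem{Pu}
Puig, J.: Cantor spectrum for the almost Mathieu operator. Comm. Math. Phys. \textbf{244}, 297--309 (2004)

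\bibitem{Si}
Simon, B.: Kotani theory for one dimensional stochastic Jacobi matrices. Comm. Math. Phys. \textbf{89}, 227--234 (1983)

\end{thebibliography}

\end{document}
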